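# $d$-representation finite algebras of fixed rank are unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Gabriel's theorem, there are only finitely many basic representation finite hereditary algebras with a given number of simple modules. Their higher analogues are the $d$-representation finite algebras of Iyama–Oppermann, which are the main source of $d$-abelian and $(d+2)$-angulated categories.

We show that these algebras admit no classification of this kind, even if continuous parameters and derived equivalences are allowed. For each large $d$ there is an $n$ such that the $d$-representation finite algebras with $n$ simple modules do not fall into finitely many algebraic families up to derived equivalence. Up to isomorphism, the same holds for every $d\geqslant 2$. For $d=2$, ten simple modules suffice.

*Keywords:* $d$-representation finite algebra, $(d+2)$-angulated category, derived equivalence, fractionally Calabi–Yau algebra, Hochschild cohomology, spherical functor.

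## 0. Introduction

A basic problem of higher homological algebra is to determine what replaces the Dynkin diagrams. We prove that no finite list of families can do so, even in a fixed rank.

### 0.1. Classic background

Over an algebraically closed field, a basic hereditary algebra is representation finite precisely when it is the path algebra of a union of Dynkin quivers. In particular:

**Theorem 0.1** (Gabriel). *For each $n$, there are finitely many basic representation finite hereditary algebras with $n$ simple modules.*

### 0.2. Primer on $d$-representation finite algebras

A finite dimensional algebra $\Lambda$ is *$d$-representation finite* if $\operatorname{gldim}\Lambda\leqslant d$ and $\Lambda$ has a $d$-cluster tilting module [IO]. Let $\nu$ be the Serre functor of $D^b(\operatorname{mod}\Lambda)$ and put $\nu_d=\nu[-d]$. By [IO2, thm. 3.1], an algebra of global dimension at most $d$ is $d$-representation finite if and only if
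$$D\Lambda\in\operatorname{add}\{\nu_d^i\Lambda\mid i\in\mathbb Z\}.\tag{0.1}$$

Such an algebra has a $(d+2)$-angulated cluster category $\mathscr O_\Lambda$, in which $\Lambda$ is a cluster tilting object with endomorphism algebra $\Lambda$ [OT, sec. 5]. In the other direction, Jacobsen–Jørgensen [JJ] considered a cluster tilting object in a $(d+2)$-angulated category with finitely many indecomposables. They proved that its endomorphism algebra is $d$-representation finite whenever it has finite global dimension.

Theorem 0.1 does not generalise literally, since the canonical algebras of type $(2,2,2,2)$ are $2$-representation finite and depend on a parameter. The natural question is whether finitely many *families* suffice in each rank. Algebras of bounded dimension are parametrised by finitely many varieties, so the question can be phrased as follows.

**Definition 0.2.** A class of algebras is *derived bounded* if there is an integer $b$ such that each member is derived equivalent to an algebra of dimension at most $b$.

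Geometry suggests a positive answer. Connected $d$-representation finite algebras are twisted fractionally Calabi–Yau [HI]. Their geometric counterparts, rationally connected Calabi–Yau pairs of fixed dimension and index, satisfy a boundedness theorem [HJ].

### 0.3. This paper

**Setup 0.3.** The ground field is $k=\mathbb C$, and $D$ is $k$-linear duality. A *category* is the perfect derived category of a smooth proper dg algebra. A *functor* $F$ is given by a perfect bimodule, so it has adjoints $F^L$ and $F^R$. Serre functors are denoted by $\nu$, and derived Hom complexes by $\operatorname{Hom}^\bullet$. Degrees for an additional $\mathbb Z$-grading are called *weights*, and $\langle1\rangle$ is the weight shift.

Our main result is the following.

**Theorem 0.4.** *There is an integer $d_0$ with the following property. For each $d\geqslant d_0$ there is an $n$ such that the class of $d$-representation finite algebras with $n$ simple modules is not derived bounded.*

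Our $d_0$ is very large, and we do not decide derived boundedness for small $d$. A weaker statement holds for every $d\geqslant2$.

**Theorem 0.5.** *For each $d\geqslant2$, there are basic $d$-representation finite algebras with $10\cdot4^{d-2}$ simple modules and arbitrarily large dimension.*

**Corollary 0.6.** *For each $d\geqslant2$, there are $(d+2)$-angulated categories with a fixed finite number of indecomposables which contain basic cluster tilting objects with endomorphism algebras of unbounded dimension. For $d\geqslant d_0$, these algebras can be chosen to form a class which is not derived bounded.*

The proof of Theorem 0.4 has two parts. First we construct a graded algebra $A$ with a generator on which $\nu^6$ acts as a shift, and whose grading defines a non-trivial torus of outer automorphisms. Then we use the grading to twist the product of $A$ with an orbifold by a hyperbolic matrix $\gamma\in\operatorname{SL}_2(\mathbb Z)$. The rank of the product is independent of $\gamma$. However, its derived category detects a power of an eigenvalue of $\gamma$, and still does so after any deformation.

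The first part uses ideas from several sources.

- The directed categories and the pencil in Section 2 are modelled on Seidel's work [Se]. They can be viewed as Fukaya categories of surfaces with coefficients, cf. [Ma].
- Anticanonical functors are a variant of the compatible spherical functors of [KPS]. Lemma 2.3(ii) is a case of [Ba], and Lemma 2.5 imitates a root stack, cf. [BD].
- Cancelling the curvature of a hyperbolic base by twisting the fibre is familiar from symplectic geometry, cf. [FP].

The passage from periodicity of $\nu$ to $d$-representation finiteness is due to Chan–Iyama–Marczinzik [CIM].

Sections 1 and 2 contain lemmas on an orbifold and on gluing. Section 3 solves a system of equations in autoequivalences, and Section 4 uses the solution to construct $A$. Section 5 studies twisted products. Section 6 proves Theorem 0.4, and Section 7 proves Theorem 0.5 and Corollary 0.6.

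## 1. Lemmas on the orbifold $\mathscr Z$

Let $E=\mathbb C/\mathbb Z[e^{2\pi i/3}]$ and $Z=E\times E$. The group $G=\mu_3$ acts diagonally on $Z$ with nine fixed points. Let $\chi$ be its character on the tangent spaces, and put $\mathscr Z=[Z/G]$. On $D^b(\mathscr Z)$ we have $\nu=(-\otimes\chi)[2]$, so $\nu^3=[6]$. Fix a $G$-linearised ample line bundle $\mathscr L$ on $Z$.

Let $\Gamma$ be the group of autoequivalences of $D^b(\mathscr Z)$ generated by $\operatorname{GL}_2(\mathbb Z)$ and by tensoring with line bundles. It contains $\chi$, the matrix $\iota=\operatorname{diag}(-1,1)$, and $t=-\otimes\mathscr O(\{0\}\times E)$.

Let $S$ be the Fourier–Mukai transform in the first factor. Its kernel is $G$-linearised, so $S$ acts on $D^b(\mathscr Z)$, see [Pl].

**Lemma 1.1.**

(i) *We have $St^{-1}S\in\Gamma S\Gamma[-1]$. Moreover, there is $z\in\langle\iota,\chi\rangle$ with*
$$t^2\,StS\,t^2z\cong St^{-1}S[1].$$

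(ii) *The elements $t^6$ and $z^6$ lie in $[\Gamma,\Gamma]$.*

(iii) *If $g\in\Gamma\cup\Gamma S\Gamma$ and $V$ is a vector bundle, then $g(V\otimes\mathscr L^n)$ is a vector bundle for $n\gg0$.*

*Proof.* (i): Mukai's relations [Mu, thm. 3.13] give $S^2\equiv(tS)^3\equiv[-1]$ modulo $\langle\iota,\chi\rangle$. Here we use that two linearisations of a simple kernel differ by a character. Hence $StS\equiv t^{-1}St^{-1}$ and $St^{-1}S\equiv tSt[-1]$.

(ii): The function $\wp(x)-\wp(y)$ shows that
$$\{x=y\}+\{x=-y\}\sim2\{x=0\}+2\{y=0\}.$$
These four curves are conjugate under $\operatorname{GL}_2(\mathbb Z)$. Thus $t^2=t^4\chi^j$ in $\Gamma/[\Gamma,\Gamma]$ for some $j$, which proves the claim for $t$. Clearly $z^6=1$.

(iii): The group $\Gamma$ preserves vector bundles, and sends $V\otimes\mathscr L^n$ to $V'\otimes\mathscr L'^n$ with $\mathscr L'$ ample. Now use relative Serre vanishing and base change. $\square$

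**Lemma 1.2.** *There is a tilting bundle $\Theta$ on $\mathscr Z$.*

*Proof.* We use the special McKay correspondence, cf. [IU].

Let $Y$ be the blow-up of $\mathbb P^2$ in the twelve triple points of the dual Hesse arrangement, with exceptional curves $E_i$. The nine lines become disjoint $(-3)$-curves $C_p$ with $\sum C_p\sim-3K_Y$. Let $q:\widetilde Z\to Y$ be the associated triple cover.

Its ramification curves $D_p$ are $(-1)$-curves whose sum is a canonical divisor. Contracting them gives a surface with trivial canonical bundle and Euler number $45-36-9=0$. This is an abelian surface on which $G$ acts by scalars, so it is $Z$. (This description is classical, see [RU, sec. 1].) Write $\pi:\widetilde Z\to Z$ for the contraction.

The sequence consisting of $\mathscr O$, the $\mathscr O(E_i)$, and the pullbacks of $T_{\mathbb P^2}(-1)$ and $\mathscr O(1)$ is a full strong exceptional sequence on $Y$. Let $W$ be the dual of its sum, and put $V=R\pi_*q^*W$.

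Each $W|_{C_p}$ is a sum of copies of $\mathscr O$ and $\mathscr O(-1)$, and both occur. This splitting extends to the formal neighbourhood of $C_p$. So formally along $D_p$, the bundle $q^*W$ is a sum of copies of $\mathscr O$ and $\mathscr O(D_p)\otimes\chi^{-1}$. Hence $V$ is a vector bundle whose fibre at each fixed point $p$ contains exactly the characters $1$ and $\chi^{-1}$.

The same local description shows that the cone of $R\pi_*\mathscr End(q^*W)\to\mathscr End(V)$ is a sum of sheaves $\mathscr O_p\otimes\chi$. It has no invariants, so $\operatorname{Hom}^\bullet(V,V)\cong\operatorname{End}W$.

The sheaves $\mathscr O_p$ are exceptional and mutually orthogonal. The complex $\operatorname{Hom}^\bullet(V,\mathscr O_p)$ lies in degree $0$, and $\operatorname{Hom}^\bullet(\mathscr O_p,V)=0$ by Serre duality. So $V'=V\oplus\bigoplus_p\mathscr O_p$ has no higher self-extensions. Its endomorphism algebra has finite global dimension, so it generates an admissible subcategory.

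Let $M$ be right orthogonal to $V'$. Since $W$ generates, adjunction shows that $M$ is supported at the fixed points. Orthogonality to $V$ then shows that only the character $\chi$ occurs in its cohomology. So $M$ is a sum of shifts of the $\mathscr O_p\otimes\chi$. As $\operatorname{Ext}^2(\mathscr O_p,\mathscr O_p\otimes\chi)\neq0$, we get $M=0$.

Thus $V'$ is a tilting sheaf. For $n\gg0$, the Fourier–Mukai transform of $V'\otimes\mathscr L^n$ in both factors is a tilting bundle. $\square$

For an autoequivalence $g$, write $\operatorname{HH}^*(-,g)$ for the bimodule Ext groups from the identity to $g$.

**Lemma 1.3.** *Let $\gamma\in\operatorname{SL}_2(\mathbb Z)$ have an eigenvalue $\mu>1$.*

(i) *We have $\operatorname{HH}^0(\mathscr Z)=k$ and $\operatorname{HH}^i(\mathscr Z)=0$ for $i\neq0,3$. The action of $\gamma$ on $\operatorname{HH}^3(\mathscr Z)$ is semisimple with eigenvalues $\mu$ and $\mu^{-1}$.*

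(ii) *For $w\ne0$, the space $\operatorname{HH}^*(\mathscr Z,\gamma^w)$ lies in degree $2$.*

*Proof.* The space $\operatorname{HH}^*(\mathscr Z,\gamma^w)$ is the $G$-invariant part of
$$\bigoplus_{g\in G}\operatorname{Ext}^*_{Z\times Z}(\mathscr O_\Delta,\mathscr O_{\operatorname{graph}(g\gamma^w)}).$$
Unless $g=1$ and $w=0$, the graph meets the diagonal transversally, so the summand lies in degree $2$. This proves (ii).

For $w=0$ and $g\neq1$, the group $G$ acts on the summand by $\chi^2$, so there are no invariants. The remaining summand is the exterior algebra on the four dimensional space $H^1(\mathscr O_Z)\oplus H^0(T_Z)$. On this space $G$ acts by $\chi$, and $\gamma$ acts semisimply with eigenvalues $\mu,\mu,\mu^{-1},\mu^{-1}$. This proves (i). $\square$

## 2. Lemmas on gluing

The results of this section also hold, with the same proofs, for weight graded algebras and bimodules.

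Call a generating sequence $X_1,\dots,X_b$ *short* if it satisfies the following conditions:

- $\operatorname{Hom}^\bullet(X_i,X_j)=0$ for $i>j$;
- $\operatorname{Hom}^\bullet(X_i,X_i)$ lies in degree $0$;
- $\operatorname{Hom}^\bullet(X_i,X_j)$ lies in degrees $0$ and $1$ for $i<j$.

**Lemma 2.1** (cf. [HP]). *A short sequence yields a tilting object which is an iterated extension of the $X_i$. It is fixed up to isomorphism by every autoequivalence which fixes each $X_i$.*

*Proof.* Suppose that $T$ has been constructed for $X_2,\dots,X_b$. Form the universal extension
$$D\operatorname{Ext}^1(X_1,T)\otimes T\to X\to X_1.$$
All Hom complexes between $X$ and $T$ lie in degrees $0$ and $1$. We have $\operatorname{Ext}^1(X,T)=0$ by construction, and $\operatorname{Ext}^1(X,X_1)=\operatorname{Ext}^1(T,X_1)=0$ by semiorthogonality. So $X\oplus T$ is tilting. The construction involves no choices, which gives the last claim. $\square$

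For a functor $F:\mathscr C\to\mathscr Q$, put
$$\operatorname{Tw}=\operatorname{cone}(FF^R\to1),\qquad\Psi=\nu\circ\operatorname{cone}(F^LF\to1)[-1].$$
Since $\nu F^L\cong F^R\nu$, there is a triangle $\Psi\to F^R\nu F\to\nu$. Its first map is adjoint to a morphism $\alpha:F\Psi\to\nu F$. We call $F$ *anticanonical* if $\alpha$ is invertible.

**Lemma 2.2.** *If $F$ is anticanonical, then $\Psi$ is fully faithful.*

*Proof.* By definition, $\operatorname{Hom}^\bullet(\Psi x,\Psi y)$ is dual to the cone of
$$\operatorname{Hom}^\bullet(y,\Psi x)\to\operatorname{Hom}^\bullet(Fy,F\Psi x).$$
Since $\alpha$ is invertible, this cone is $\operatorname{Hom}^\bullet(y,\nu x)$. Thus $\operatorname{Hom}^\bullet(\Psi x,\Psi y)\cong\operatorname{Hom}^\bullet(x,y)$ naturally. So $\Psi^R\Psi\cong1$, and this implies that the unit is invertible. $\square$

Let $\mathscr P$ be a category and $\mathscr Q=\mathscr P^N$. Consider a finite, totally ordered set of *arcs*. Each arc $e$ has two distinct ends $u,u'\in\{1,\dots,N\}$, and carries autoequivalences $f_{e,u},f_{e,u'}$ of $\mathscr P$. These are the two non-zero components of a functor $F_e:\mathscr P\to\mathscr Q$.

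Let $\mathscr C$ be the category generated by objects $(e,x)$ with $x\in\mathscr P$, where
$$\operatorname{Hom}^\bullet((e,x),(e',y))=\begin{cases}\operatorname{Hom}^\bullet(F_ex,F_{e'}y)&e<e',\\ \operatorname{Hom}^\bullet(x,y)&e=e',\\0&e>e'.\end{cases}$$
It is defined by a triangular matrix dg algebra, which is smooth and proper. The $F_e$ combine to a functor $F:\mathscr C\to\mathscr Q$.

**Lemma 2.3.**

(i) *The functor $F$ is anticanonical, and $\Psi(e,x)\cong(e,\nu x)$.*

(ii) *The functor $\operatorname{Tw}$ is the composite of the twists $\operatorname{Tw}_e$ of the $F_e$, with the largest arc applied first. The functor $\operatorname{Tw}_e$ exchanges the factors $u$ and $u'$ by $f_{e,u'}f_{e,u}^{-1}[1]$ and $f_{e,u}f_{e,u'}^{-1}[1]$, and fixes the other factors.*

*Proof.* (i): Put $y=(e,x)$ and $y'=(e,\nu x)$. An equivalence commutes with $\nu$ through a canonical trace preserving isomorphism. Define $a:Fy'\to\nu Fy$ to be this isomorphism at $u$ and its negative at $u'$.

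The composite $y'\to F^R\nu Fy\to\nu y$ is zero because the two traces cancel. So $a$ induces a map $y'\to\Psi y$. To see that it is invertible, take $y''=(e',x'')$ and consider
$$\operatorname{Hom}^\bullet(y'',y')\to\operatorname{Hom}^\bullet(Fy'',Fy')\to D\operatorname{Hom}^\bullet(y,y'').$$

- If $e'<e$, the first map is invertible and the last term is zero.
- If $e'>e$, the first term is zero and the second map is invertible.
- If $e'=e$, the maps are the diagonal and the difference.

In each case we get a short exact sequence on cohomology. Hence $y'\cong\Psi y$, and $\alpha_y$ is identified with $a$. These objects $y$ generate $\mathscr C$.

(ii): The formula for $\operatorname{Tw}_e$ follows from $F_e^R=f_{e,u}^{-1}\oplus f_{e,u'}^{-1}$. Let $e$ be the largest arc, and let $F'$ be the functor defined by the other arcs. The semiorthogonal components of $F^R$ are $F_e^R$ and $F'^R\operatorname{Tw}_e$. The octahedral axiom now gives $\operatorname{Tw}\cong\operatorname{Tw}'\operatorname{Tw}_e$. $\square$

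**Lemma 2.4.** *Suppose that $\mathscr C$ and $\mathscr P$ have tilting objects, that $\operatorname{HH}^0(\mathscr P)=k$ and $\operatorname{HH}^1(\mathscr P)=\operatorname{HH}^2(\mathscr P)=0$, and that $\operatorname{Tw}\cong[2]$. Put $F_1=F$.*

*After extending scalars to $\overline{k((\hbar))}$, there is an anticanonical functor $F_2:\mathscr C\to\mathscr Q$ with*
$$F_1F_2^R=F_2F_1^R=0,\qquad\operatorname{Tw}_2\cong[2].$$
*If $y=(e,x)$ with $\operatorname{Ext}^1(x,x)=0$, then $F_2y\cong F_1y$ and $\Psi_2y\cong\Psi_1y$. Both $\Psi_1$ and $\Psi_2$ are equivalences.*

*Proof.* Since $\operatorname{HH}^2(\mathscr Q)=0$, we have $FF^R\cong1\oplus[1]$. For a component $H:\mathscr C\to\mathscr P$ of $F$, adjunction gives
$$\operatorname{Ext}^i(H,H)\cong\operatorname{HH}^i(\mathscr P)\oplus\operatorname{HH}^{i-1}(\mathscr P).$$
This is $k$ for $i=1$ and $0$ for $i=2$. Represent $H$ by a bounded complex of finitely generated projective bimodules. It then has a deformation $\widetilde H$ over $k[[\hbar]]$ which is non-trivial to first order. Let $F_2$ be the generic fibre of these deformations.

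By Nakayama's lemma, $\alpha$ remains invertible, and the off-diagonal components of $F_1F_2^R$ and $F_2F_1^R$ vanish.

Consider $\widetilde HH^R$, which deforms $1\oplus[1]$. The inclusion of the summand $1$ lifts, because $\operatorname{HH}^1=\operatorname{HH}^2=0$. The cone of the lift deforms $[1]$, so it is constant. Therefore $\widetilde HH^R$ is the cone of an endomorphism $\phi\in k[[\hbar]]$ of the identity functor.

If $\phi=0$, then the counit $HH^R\to1$ lifts. By adjunction the identity of $H$ lifts to a morphism $\widetilde H\to H[[\hbar]]$, contradicting non-triviality. So $\phi\neq0$ and $F_2F_1^R=0$. The same argument applies to $H\widetilde H^R$.

The remaining isomorphisms hold because objects without $\operatorname{Ext}^1$ have only trivial deformations. The $\Psi_i$ are fully faithful by Lemma 2.2, and their images contain generators. $\square$

Now let $\mathscr A$ be obtained by gluing $\mathscr C$ and $\mathscr Q^2$ along $\widehat F=(F_1,F_2)$. That is, for $y\in\mathscr C$ and $p\in\mathscr Q^2$,
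$$\operatorname{Hom}^\bullet(y,p)=\operatorname{Hom}^\bullet(\widehat Fy,p),\qquad\operatorname{Hom}^\bullet(p,y)=0.$$

**Lemma 2.5.** *We have $\nu_{\mathscr A}^2y\cong\Psi_1\Psi_2y[2]$ for $y\in\mathscr C$, and $\nu_{\mathscr A}^2p\cong\nu^2p[2]$ for $p\in\mathscr Q^2$.*

*Proof.* Write $\widehat\Psi$ and $\widehat\alpha$ for the data attached to $\widehat F$. There is a triangle $\Psi_1\to\widehat\Psi\to F_2^R\nu F_2$, whose last term is killed by $F_1$. The same holds with the indices exchanged, so $\widehat F$ is anticanonical.

Put $K_i=\operatorname{cone}(F_i^LF_i\to1)=\nu^{-1}\Psi_i[1]$. By adjunction $F_1F_2^L=0$, so $\operatorname{cone}(\widehat F^L\widehat F\to1)\cong K_1K_2$. Equivalences commute with $\nu$, whence
$$\nu_{\mathscr C}\widehat\Psi[1]\cong\Psi_1\Psi_2[2].$$

The right adjoints of the inclusions of $\mathscr Q^2$ and $\mathscr C$ send $\nu_{\mathscr A}y$ to $\nu\widehat Fy$ and $\nu_{\mathscr C}y$, respectively. Hence $\nu_{\mathscr A}y$ is the cone of the morphism $\widehat\Psi y\to\nu\widehat Fy$ in $\mathscr A$ given by $\widehat\alpha_y$.

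Since $\widehat\alpha_y$ is invertible, this cone is left orthogonal to $\mathscr Q^2$. On $\mathscr C$ it corepresents the same functor as $\widehat\Psi y[1]$. So its image under $\nu_{\mathscr A}$ is $\nu_{\mathscr C}\widehat\Psi y[1]$. This proves the first formula.

It follows that $\nu_{\mathscr A}^2$ preserves $\mathscr C$, hence also its left orthogonal $\mathscr Q^2$. We have $\nu_{\mathscr A}p=\operatorname{cone}(\widehat F^R\nu p\to\nu p)$. On $\mathscr Q^2$, this object corepresents the same functor as
$$\operatorname{cone}(\widehat F\widehat F^R\nu p\to\nu p)\cong\nu p[2].$$
Serre duality gives the second formula. $\square$

## 3. A system of equations in $\operatorname{Aut}D^b(\mathscr Z)$

To apply Section 2 we need $\operatorname{Tw}\cong[2]$, although every arc contributes a shift. We will remove the excess using Lemma 1.1(i), one unit at a time.

Let $N$ be a multiple of $6$. We use the following terminology.

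- The elements of $\mathbb Z/N$ are *sheets*.
- At each *time* $s\in\{1,\dots,N\}$, an *arc* joins $u$ to $u+1$ for each $u\equiv s\pmod2$. So each sheet meets one arc at each time.
- The *corner* $(u,s+\frac12)$, for $1\leqslant s<N$, connects the arcs meeting $u$ at times $s$ and $s+1$.
- The *strand* $v$ starts on sheet $v$ and crosses the arc it meets at each time.

Strand $v$ passes through the corners $(v+s,s+\frac12)$ if $v$ is odd, and through $(v-s,s+\frac12)$ if $v$ is even. It ends on sheet $v$. Each arc is crossed by two strands, in opposite directions. For $u\neq v$, exactly one corner $[u,v]$ lies on both sheet $u$ and strand $v$.

A *labelling* assigns an element $g_e\in\Gamma$ to each arc and an autoequivalence of $D^b(\mathscr Z)$ to each corner. Let $W_v$ be the product of the corner labels on sheet $v$. Let $U_v$ be the product of all labels along strand $v$, using $g_e$ for a crossing from $u$ to $u+1$ and $g_e^{-1}$ for the reverse. Later factors are written on the left.

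A *position* is a pair $(u,s)$ with $2\leqslant s\leqslant N-1$.

**Proposition 3.1.** *For large $N$, the positions can be partitioned into $r=N(N-2)/6$ classes, each of which has a labelling with the following properties.*

(i) *If $(u,s)$ is in the class, then the non-trivial corner labels on sheet $u$ are $t^{-1}S$ at $(u,s-\frac12)$ and $S$ at $(u,s+\frac12)$. Moreover, $U_u=W_u[1]$.*

(ii) *Every other sheet $u$ has at most one non-trivial corner label, which is $S$. Moreover, $U_u=W_u$.*

*Proof.* *The partition.* For a position $(u,s)$, write
$$(u,s-\tfrac12)=[u,b],\qquad(u,s+\tfrac12)=[u,b'].$$
The sheets $u,b,b'$ are distinct. Say that two positions conflict if their triples intersect or their times differ by at most $1$. Each position has fewer than $12N$ conflicts.

The Hajnal–Szemerédi theorem [HS] says that a graph of maximal degree less than $r$ has a proper $r$-colouring whose classes differ in size by at most one. So for large $N$ we obtain $r$ classes, each consisting of six positions without conflicts. Fix one class.

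*The corner labels.* For each position in the class, choose two further odd sheets $c,c'$. Give $[u,b]$ the label $t^{-1}S$, and give the label $S$ to
$$[u,b'],\quad[b,c],\quad[c,u],\quad[b',c'],\quad[c',u].$$
Call the resulting $36$ corners *cut*, and give all other corners the label $1$.

We choose the further sheets successively, so that the $30$ sheets involved are distinct and the cut corners have distinct times. This is possible for large $N$. Indeed, the times of $[b,c]$ and $[c,u]$ are $b-c+\frac12$ and $\pm(c-u)+\frac12$ modulo $N$, so only a bounded number of values of $c$ is excluded.

*The equations.* The cut corners divide the strands into $N+36$ segments. We prescribe the product of the arc labels along each segment.

- On the three segments of strand $u$, the products are $t^2z$, $t$, $t^2$, in order of time.
- On the second segment of strand $b$, the product is $t$.
- On every other segment, the product is $1$.

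By Lemma 1.1(i), a solution of these equations satisfies (i) and (ii).

*The solution.* Represent each equation by a polygon whose sides are the arcs of the segment. Each arc occurs twice, with opposite signs, so the polygons glue to a closed oriented surface.

This surface is connected if the graph of arcs and uncut corners is connected. Choose a time $s+\frac12$ with no cut corner. The corners at that time join all arcs of times $s$ and $s+1$ into one cycle. Every other arc has two corners leading towards this cycle, and at most one of them is cut. So the graph is connected.

The surface has $N+36$ faces and $N^2/2$ edges. It has at most $N+36$ vertices, because ends of arcs which are joined by an uncut corner are identified. So its genus $g$ is at least $N^2/4-N-36$.

By the normal form for surfaces, the system reduces to one equation
$$\prod_{i=1}^g[x_i,y_i]=\prod_jz_jh_jz_j^{-1}$$
in unknowns $x_i,y_i,z_j\in\Gamma$. Here the $h_j$ are products of the prescribed values, each value being used once. Set $z_j=1$. The right hand side is then a product of six copies each of $t^2z,t,t^2,t$, in some order.

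By Lemma 1.1(ii), this product lies in $[\Gamma,\Gamma]$. There are finitely many such products, independently of $N$, so their commutator lengths are bounded. Hence the equation is solvable for large $N$. $\square$

## 4. The conditions (a), (b), (c)

**Definition 4.1.** The following conditions can be imposed on a finite dimensional $\mathbb Z$-graded algebra $A$.

**(a)** The algebra $A$ has finite global dimension, and $\operatorname{per}A$ has a short sequence of graded objects $X_i$ such that each $\operatorname{End}X_i$ has weight $0$.

**(b)** There are graded exceptional objects $Y,Y'\in\operatorname{per}A$ such that two consecutive weight components of $\operatorname{Hom}^\bullet(Y,Y')$ have non-zero Euler characteristic.

**(c)** There is an integer $m_0$ such that the objects in (a) satisfy $\nu^6X_i\cong X_i[m_0]$ as graded objects.

**Proposition 4.2.** *There is a graded $\mathbb C$-algebra satisfying (a), (b) and (c).*

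*Proof.* Take $N$ and $r$ from Proposition 3.1, and put $\mathscr P=D^b(\mathscr Z^r)$. By Lemmas 1.2 and 1.3 and the Künneth formula, $\mathscr P$ satisfies the assumptions made on it in Lemma 2.4.

*The construction.* Label each arc by the external product of its $r$ labels. Label each corner by the external product of its $r$ labels, followed by $[1]$. Each sheet and each strand has $N-1$ corners, and each sheet has $N-2$ positions. So the new labels satisfy
$$U_v\cong W_v[N-2]\quad\text{for all }v.\tag{4.1}$$

Strands $1$ and $2$ cross at times $1$ and $1+N/2$. Put $a_e=1$ for the first of these arcs, $a_e=-1$ for the second, and $a_e=0$ for all other arcs.

Let $W_u^s$ be the product of the corner labels on sheet $u$ after time $s$. For the arc $e$ joining $u$ to $u+1$ at time $s$, set
$$f_{e,u}=W_u^s,\qquad f_{e,u+1}=W_{u+1}^s\,g_e\langle a_e\rangle.$$
Order the arcs compatibly with time, and form $F:\mathscr C\to\mathscr Q$ as in Section 2.

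*The twist.* Multiply the functors $f_{e,u'}f_{e,u}^{-1}$ along strand $v$. The weight shifts cancel, and the product telescopes to $U_vW_v^{-1}$. By Lemma 2.3(ii), the functor $\operatorname{Tw}$ transports objects backwards along the strands, with one shift for each of the $N$ arcs. So (4.1) gives
$$\operatorname{Tw}\cong[N-(N-2)]=[2].$$

*The short sequence.* Suppose that $e$ and $e'$ meet sheet $u$ at times $s<s'$. Up to elements of $\Gamma^r$ and weights, $f_{e',u}^{-1}f_{e,u}$ is the product of the $s'-s$ corner labels between them.

The $j$th factor of this product is $St^{-1}S$ if the $j$th class contains a position $(u,s'')$ with $s<s''<s'$. Otherwise it is $1$, $S$ or $t^{-1}S$. There are $s'-s-1$ such positions. By Lemma 1.1(i), and ignoring weights,
$$f_{e',u}^{-1}f_{e,u}\in(\Gamma\cup\Gamma S\Gamma)^r\,[1].\tag{4.2}$$
The same holds for $f_{e,u}$ itself if $s<N$, while $f_{e,u}\in\Gamma^r$ if $s=N$.

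Put $\Theta_n=(\Theta\otimes\mathscr L^n)^{\boxtimes r}$ and $X_e=(e,\Theta_{n_e})$. Choose the $n_e$ successively, each sufficiently large. By (4.2) and Lemma 1.1(iii), the object $f_{e',u}^{-1}f_{e,u}\Theta_{n_e}$ is a vector bundle shifted by $[1]$. By Serre vanishing, $\operatorname{Hom}^\bullet(X_e,X_{e'})$ lies in degree $1$ for $e<e'$. So $\mathscr C$ has a tilting object by Lemma 2.1.

We can now apply Lemma 2.4 and form $\mathscr A$. Append to the $X_e$ one copy of $\Theta_n$ in each of the $2N$ factors of $\mathscr Q^2$, with $n\gg0$. Since $F_2X_e\cong F_1X_e$, the preceding argument shows that the resulting sequence is short. Lemma 2.1 gives a graded tilting object of $\mathscr A$. Its endomorphism algebra $A$ is smooth, so it satisfies (a).

*Conditions (b) and (c).* Lemmas 2.3, 2.4 and 2.5 give (c) with $m_0=12r+6$.

For (b), let $e,e'$ be the arcs joining sheets $1$ and $2$ at times $1$ and $3$. Put
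$$Y=(e,(\mathscr L^n)^{\boxtimes r}),\qquad Y'=(e',(\mathscr L^{n'})^{\boxtimes r})$$
with $n'\gg n\gg0$. Each of the two sheets contributes a non-zero summand of $\operatorname{Hom}^\bullet(Y,Y')$ lying in degree $1$. Their weights differ by $a_e-a_{e'}=1$.

Finally, $A$ is defined over $\overline{\mathbb C((\hbar))}$, which is isomorphic to $\mathbb C$ as a field. $\square$

## 5. Lemmas on twisted products

Let $\gamma\in\operatorname{SL}_2(\mathbb Z)$ have an eigenvalue $\mu>1$, and let it act diagonally on $\mathscr Z^2$. It acts strictly on the dg enhancement $\mathbf Z$ of $D^b(\mathscr Z^2)$ by complexes of injectives.

For a finite dimensional graded algebra $A$, define a dg category $\mathbf A_\gamma$ with the same objects as $\mathbf Z$ by
$$\mathbf A_\gamma(V,V')=\bigoplus_wA_w\otimes\mathbf Z(V,\gamma^wV').$$
Composition is given by $(a\otimes f)(a'\otimes f')=aa'\otimes\gamma^w(f)f'$ for $a'\in A_w$.

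A graded perfect complex $X$ over $A$ and an object $V\in\mathbf Z$ give a graded object $X\boxtimes V$ of $\operatorname{per}\mathbf A_\gamma$, and
$$\operatorname{Hom}^\bullet(X\boxtimes V,X'\boxtimes V')=\bigoplus_w\operatorname{Hom}^\bullet(X,X')_w\otimes\operatorname{Hom}^\bullet(V,\gamma^wV').\tag{5.1}$$
In particular, $\nu(X\boxtimes V)\cong\nu X\boxtimes\nu V$ when $A$ has finite global dimension.

**Lemma 5.1.** *If $A$ satisfies (a), then $\operatorname{per}\mathbf A_\gamma$ has a graded tilting object. Its endomorphism algebra $A_\gamma$ has finite global dimension, and its number of simple modules is independent of $\gamma$. If (c) also holds, then $\nu^6A_\gamma\cong A_\gamma[m_0+24]$.*

*Proof.* Put $V_i=(\Theta\otimes\mathscr L^{n_i})^{\boxtimes2}$ with rapidly increasing $n_i$. Only finitely many weights occur in (5.1), so the objects $X_i\boxtimes V_i$ form a short sequence by Serre vanishing. Their endomorphism algebras are $\operatorname{End}X_i\otimes(\operatorname{End}\Theta)^{\otimes2}$. These have finite global dimension and do not depend on $\gamma$. Now apply Lemma 2.1, noting that $\nu^6=[24]$ on $D^b(\mathscr Z^2)$. $\square$

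A scalar $\lambda\neq0$ acts on graded algebras and dg categories by $\lambda^w$ in weight $w$. We also write $\lambda$ for the associated autoequivalence.

A Hochschild cochain $c$ of weight $0$ on $A$ extends to $\mathbf A_\gamma$: apply $c$ to the factors in $A$, and compose the factors in $\mathbf Z$. This defines a morphism $\varepsilon$ of Hochschild dg Lie algebras.

**Lemma 5.2.** *Let $A$ be any finite dimensional graded algebra.*

(i) *The map $\varepsilon:\operatorname{HH}^i(A)_0\to\operatorname{HH}^i(\mathbf A_\gamma)$ is bijective for $i\leqslant2$ and injective for $i=3$.*

(ii) *There is $\xi\in\operatorname{HH}^3(\mathbf A_\gamma,\mu)$ such that $\xi\cup v\neq0$ for every non-zero $v\in\operatorname{HH}^1(\mathbf A_\gamma)$.*

*Proof.* As a bimodule over $\mathbf Z$, the category $\mathbf A_\gamma$ is a finite sum of the invertible bimodules $\gamma^w$. The bar resolution relative to $\mathbf Z$ therefore gives a first quadrant spectral sequence, compatible with cup products:
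$$E_1^{pq}=\bigoplus_w\operatorname{Hom}(A^{\otimes p},A)_w\otimes\operatorname{HH}^q(\mathscr Z^2,\gamma^w)\ \Longrightarrow\ \operatorname{HH}^{p+q}(\mathbf A_\gamma,\lambda).$$

By Lemma 1.3, rows $1$ and $2$ vanish, and only $w=0$ contributes to rows $0$ and $3$. Thus $E_2^{p0}=\operatorname{HH}^p(A,\lambda)_0$. Decomposing $\operatorname{HH}^3(\mathscr Z^2)$ into eigenlines shows that $E_2^{p3}$ is a sum of spaces $\operatorname{HH}^p(A,\lambda\mu^{\pm1})_0$, with both signs occurring. Taking $\lambda=1$ proves (i).

The structure sheaf $\mathscr O$ is exceptional and $\gamma$-invariant, so its derived endomorphism algebra in $\mathbf A_\gamma$ is $A$. Restriction to this object shows that the edge map from $E_2^{p0}$ is injective for all $p$ and $\lambda$. So no non-zero differential ends in row $0$.

Now take $\lambda=\mu$. The unit of a summand $\operatorname{HH}^0(A)_0\subseteq E_2^{03}$ survives to a class $\xi$. For $v\in\operatorname{HH}^1(A)_0$, the product $\xi\cup v$ is represented by $v$ in the corresponding summand of $E_2^{13}$. No differential reaches this position, so (ii) follows. $\square$

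**Lemma 5.3.** *Suppose that $A$ satisfies (a). Then every deformation of $A_\gamma$ over $k[[\hbar]]$ is the endomorphism algebra of a graded tilting object of $\operatorname{per}\widetilde{\mathbf A}_\gamma$, for some graded deformation $\widetilde A$ of $A$.*

*Proof.* Given $\widetilde A$, the $X_i$ lift because $\operatorname{Ext}^2(X_i,X_i)=0$. The extensions used in Lemma 2.1 also lift, because all $\operatorname{Ext}^2$ groups between the $X_i\boxtimes V_i$ vanish. So the tilting object lifts, uniquely up to isomorphism, and its endomorphism algebra deforms $A_\gamma$.

This defines a morphism from the functor of graded deformations of $A$ to the functor of deformations of $A_\gamma$. Restriction from $\operatorname{per}\mathbf A_\gamma$ to a generating dg subcategory is a quasi-isomorphism of Hochschild dg Lie algebras [Ke], [LV, sec. 4]. Hence the induced maps on tangent and obstruction spaces are the maps $\varepsilon$ in degrees $2$ and $3$.

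By Lemma 5.2(i), the first is surjective and the second is injective. So the morphism of deformation functors is smooth, and every formal deformation of $A_\gamma$ lies in its image. $\square$

## 6. Proof of Theorem 0.4

Let $B$ be a finite dimensional algebra over an algebraically closed field $K\supseteq\mathbb C$, and let $\mathbb T$ be a maximal torus of $\operatorname{Out}(B)$. The function
$$h(g)=\dim\operatorname{HH}^3(B,g)$$
is upper semicontinuous on $\mathbb T$. Call $g$ *special* if it is an isolated point of $\{g'\mid h(g')\geqslant h(g)\}$. There are finitely many special points.

**Definition 6.1.** Let $M(B)\subseteq K^\times$ be the subgroup generated by the values of the characters of $\mathbb T$ at the special points.

This group is finitely generated. It is independent of $\mathbb T$ because maximal tori are conjugate, and it is unchanged by extension of $K$.

It is also a derived invariant. Indeed, conjugation by a two-sided tilting complex is an isomorphism of algebraic groups between the identity components of the outer automorphism groups [HZS], [Ro], [Ye]. This conjugation preserves Ext groups of bimodules, hence preserves $h$.

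**Lemma 6.2.** *Let $A$ be a graded $K$-algebra satisfying (b). Let $B$ be the endomorphism algebra of a graded tilting object of $\operatorname{per}\mathbf A_\gamma$. Then $\mu^a\in M(B)$ for some $a\neq0$.*

*Proof.* The grading gives a homomorphism $K^\times\to\operatorname{Out}(B)$. An element of its kernel acts by a scalar on the Hom complex between any two graded exceptional objects. Applying this to $Y\boxtimes\mathscr O$ and $Y'\boxtimes\mathscr O$ shows that the kernel is trivial.

Choose $\mathbb T$ containing the image. Some character of $\mathbb T$ is non-trivial on $K^\times$, so it suffices to prove that $\mu\in\mathbb T$ is special.

Suppose not. Then there is a non-constant formal arc in $\mathbb T$ through $\mu$ along which $h$ is constant. It can be represented by automorphisms
$$\mu\circ(1+\hbar^iv+\cdots),$$
where the derivation $v$ is non-zero in $\operatorname{Lie}\operatorname{Out}(B)=\operatorname{HH}^1(B)$.

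Since $h$ is constant, every class in $\operatorname{HH}^3(B,\mu)$ lifts along the arc. But the obstruction to lifting $\xi$ to order $i$ is $\pm\,\xi\cup v$. This is non-zero by Lemma 5.2(ii), whose proof is valid over $K$. $\square$

Choose matrices $\gamma_1,\gamma_2,\dots\in\operatorname{SL}_2(\mathbb Z)$ whose eigenvalues $\mu_j>1$ generate pairwise distinct real quadratic fields.

**Proposition 6.3.** *If $A$ satisfies (a) and (b), then the class of algebras $A_{\gamma_j}$ is not derived bounded.*

*Proof.* Suppose that it is. Then infinitely many $A_{\gamma_j}$ are derived equivalent to algebras $B_j$ lying on one irreducible variety $\mathscr V$ of algebra structures. Let $B_\eta$ be the algebra at the geometric generic point of $\mathscr V$.

Fix such a $j$. There is a morphism $\operatorname{Spec}\mathbb C[[\hbar]]\to\mathscr V$ sending the closed point to $B_j$ and the generic point to the generic point. To obtain one, resolve singularities and substitute algebraically independent power series for local coordinates. This gives a deformation $\widetilde B_j$ of $B_j$. Its fibre over $K=\overline{\mathbb C((\hbar))}$ is a scalar extension of $B_\eta$.

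Tilting complexes lift to formal deformations [Ri], so $\widetilde B_j$ is derived equivalent to a deformation of $A_{\gamma_j}$. By Lemma 5.3, this deformation comes from a graded deformation $\widetilde A$ of $A$.

The algebra $\widetilde A\otimes K$ satisfies (b), since exceptional objects lift and Euler characteristics are constant. So Lemma 6.2 gives $\mu_j^{a_j}\in M(B_\eta)$ for some $a_j\ne0$.

The field generated by $M(B_\eta)$ therefore contains infinitely many quadratic fields $\mathbb Q(\mu_j^{a_j})=\mathbb Q(\mu_j)$. This is impossible, because it is a finitely generated field. $\square$

The next lemma is a special case of the construction in [CIM]. We include a proof because we need the derived equivalence.

**Lemma 6.4.** *Let $B$ have finite global dimension, and suppose that $\nu^6B\cong B[m]$. Then $B\otimes k\mathbb A_5$ is derived equivalent to an $(m+4)$-representation finite algebra.*

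*Proof.* Let $P$ lie on the boundary of the Auslander–Reiten quiver of $D^b(k\mathbb A_5)$. Then $\nu^6P\cong P[4]$, and $P,\nu P,\dots,\nu^4P$ generate. The complex $\operatorname{Hom}^\bullet(P,\nu^iP)$ is $k$ for $i=0,1$ and zero for $2\leqslant i\leqslant5$.

Put $d=m+4$ and $M_i=\nu^iB\otimes\nu^iP$. Then $M_6\cong M_0[d]$. The complex $\operatorname{Hom}^\bullet(M_0,M_i)$ is $B$ for $i=0$, is $DB$ for $i=1$, and is zero for $2\leqslant i\leqslant5$. So $M_0\oplus\dots\oplus M_4$ is a tilting object.

Its endomorphism algebra $\Lambda$ has finite global dimension, and $D\Lambda=M_1\oplus\dots\oplus M_5$. The complex $\operatorname{Hom}^\bullet(D\Lambda,\Lambda)$ lies in degrees $0$ and $d$, so $\operatorname{gldim}\Lambda=d$. Finally, $\nu_dM_5\cong M_0$, so (0.1) holds. $\square$

*Proof* of Theorem 0.4: Let $A$ be as in Proposition 4.2, and put $d_0=m_0+30$. For $d\geqslant d_0$, write
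$$d-m_0-28=2p+3q\qquad\text{with }p,q\geqslant0.$$
Put $H=(k\mathbb A_2)^{\otimes p}\otimes(k\mathbb A_3)^{\otimes q}$, where $\mathbb A_3$ has a symmetric orientation. Then $\nu^6H\cong H[2p+3q]$.

By Lemma 5.1, the algebra $B=A_{\gamma_j}\otimes H$ satisfies $\nu^6B\cong B[d-4]$. By Lemma 6.4, the algebra $A_{\gamma_j}\otimes H\otimes k\mathbb A_5$ is derived equivalent to a basic $d$-representation finite algebra $\Lambda_j$. By Lemma 5.1, the number $n$ of its simple modules is independent of $j$.

The graded algebra $A'=A\otimes H\otimes k\mathbb A_5$ satisfies (a) and (b), and $\Lambda_j$ is derived equivalent to $A'_{\gamma_j}$. So the class of the $\Lambda_j$ is not derived bounded, by Proposition 6.3. $\square$

## 7. A class of examples for every $d\geqslant2$

The following examples are variants of the extended canonical algebras of [LP].

*Proof* of Theorem 0.5: Let $R=k[x,y,z]/(z^2-f)$, where $f(x,y)$ is a sextic form with distinct roots. Grade $R$ by $\mathbb Z\oplus\mathbb Z/2$, with $\deg x=\deg y=(1,0)$ and $\deg z=(3,1)$. The canonical module is $R(a)$ with $a=(1,1)$.

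The stable category $\mathscr S$ of graded Cohen–Macaulay modules has Serre functor $\nu=(a)[1]$. The matrix factorisations $(z-\phi,z+\phi)$ show that $(\deg z)$ agrees with $[1]$ on objects. Since $3a=\deg z$, we obtain
$$\nu^3X\cong X[4]\quad\text{for all }X\in\mathscr S.\tag{7.1}$$

By Orlov's construction [Or, sec. 2] and local duality, $\mathscr S$ is equivalent to the category of bounded complexes $M$ of finitely generated modules in degrees $\geqslant0$ for which $R\Gamma_{\mathfrak m}M$ vanishes in degrees $\geqslant1$.

This category is generated by the two simple modules $k_0,k_1$ in degrees $(0,0)$ and $(0,1)$, together with the fully faithful image of $\Phi=R\Gamma_{\geqslant0}$ on $D^b(\operatorname{coh}\mathbb X)$. Here $\mathbb X$ is the weighted projective line with six weights equal to $2$. The $k_\epsilon$ are orthogonal exceptional objects, and
$$\operatorname{Hom}^\bullet(k_\epsilon,\Phi V)=0,\qquad\operatorname{Hom}^\bullet(\Phi V,k_\epsilon)=D\operatorname{Hom}^\bullet(\mathscr O(0,\epsilon),V).$$

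Let $T$ be the canonical tilting bundle on $\mathbb X$ [GL]. It has eight summands, and $C=\operatorname{End}T$ has global dimension $2$. Put $T_j=T(j,0)$. For $j\gg0$, the object $\Phi T_j\oplus k_0\oplus k_1$ is tilting. Its endomorphism algebra $\Lambda_j$ is basic with ten simple modules, and $\dim\Lambda_j\to\infty$.

The algebra $\Lambda_j$ is obtained from $C$ by one-point coextensions with the two modules
$$N_\epsilon=\operatorname{Ext}^1(T_j,\omega_{\mathbb X}(0,\epsilon)).$$
Since $\operatorname{coh}\mathbb X$ is hereditary,
$$\operatorname{Ext}^2_C(DC,N_\epsilon)\cong\operatorname{Ext}^2_{\mathbb X}(T_j,\mathscr O(0,\epsilon))=0.$$
So $N_\epsilon$ has injective dimension at most $1$, and $\operatorname{gldim}\Lambda_j\leqslant2$.

Now put $\Lambda=\Lambda_j\otimes(k\mathbb D_4)^{\otimes(d-2)}$. This algebra has global dimension at most $d$. On $D^b(k\mathbb D_4)$ we have $\nu^3=[2]$, so (7.1) gives $\nu^3\Lambda\cong\Lambda[2d]$. Equivalently, $D\Lambda\cong\nu_d^{-2}\Lambda$. Hence $\Lambda$ is $d$-representation finite by (0.1). $\square$

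*Proof* of Corollary 0.6: The indecomposables of $\mathscr O_\Lambda$ are the summands of the $d$-cluster tilting module and of $\Lambda[d]$, see [OT, thm. 5.2]. Let $n$ be the number of simple $\Lambda$-modules.

For the algebras just constructed, the $d$-cluster tilting module is $\Lambda\oplus\nu_d^{-1}\Lambda\oplus D\Lambda$. So $\mathscr O_\Lambda$ has $4n$ indecomposables. For the algebras of Section 6, it is $M_0\oplus\dots\oplus M_5$, so $\mathscr O_\Lambda$ has $11n/5$ indecomposables. In both cases, take the cluster tilting object $\Lambda$. $\square$
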